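# Topological Hochschild homology of Johnson–Wilson spectra is flat: a disproof and a short corrected form of the Ausoni–Richter splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ausoni and Richter state that if $E=E(2)$ is an $E_3$-ring, then the cofiber of $E\to \mathrm{THH}(E)$ is a wedge of a suspension of $L_1E$ and two rational spectra. We show that this conclusion is false whenever the hypothesis holds. Using one recursion and one spectral sequence, we compute $\pi_*\mathrm{THH}(E)$ for every $E_3$-form of $E(n)$, at every height and prime. The answer is torsion-free, whereas $\pi_*L_1E$ has torsion for $n\ge2$. The same computation gives a short proof of a corrected theorem: the predicted summands are the layers of a filtration. At height two we determine exactly which layers split off.

## 1. Introduction

Write $L_h$ for localization at $K(0)\vee\dots\vee K(h)$, and $\overline{\mathrm{THH}}(E)$ for the cofiber of the unit $E\to\mathrm{THH}(E)$. The main theorem of Ausoni and Richter [AR, Theorem 5.4] asserts that if $p$ is odd and $E=E(2)$ is an $E_3$-ring, then

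$$\overline{\mathrm{THH}}(E)\simeq \Sigma^{2p-1}L_1E\ \vee\ \Sigma^{2p^2-1}L_0E\ \vee\ \Sigma^{2p^2+2p-2}L_0E. \tag{$*$}$$

They conjecture a similar splitting of $\mathrm{THH}(E(n))$ into $2^n$ summands [AR, Conjecture 5.7]. Our numbering follows the arXiv version. The published version asserts the splitting as well.

**We do not prove $(*)$, because it is false, even as an equivalence of spectra.** We disprove it, locate the gap in its proof, and prove a corrected statement at all heights.

### Previous results

The height-one splitting $\mathrm{THH}(E(1))\simeq E(1)\vee\Sigma^{2p-1}L_0E(1)$ goes back to McClure and Staffeldt [MS, Theorem 8.1].

For odd $p$, Ausoni and Richter compute $K(h)_*\mathrm{THH}(E(n))$ [AR, Theorem 3.5]. At height two they construct a map $\Sigma^{2p-1}L_1E\to\overline{\mathrm{THH}}(E)$ with rational cofiber [AR, Lemma 5.3]. These results are correct, and we reprove them.

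Rognes [Ro] computes the $\sigma$-operator on $\pi_*\mathrm{THH}(BP)$. Agarwal [Ag] describes THH of height-two Morava $E$-theory by cofiber sequences and conjectures that those sequences do not split. Computations for $BP\langle n\rangle$ with coefficients appear in [ACH]. I know of no earlier correction of $(*)$.

### Setting

Fix any prime $p$ and $n\ge1$. Let $A=BP_*=\mathbb Z_{(p)}[v_1,v_2,\dots]$, with the Hazewinkel generators and $v_0=p$. Let $\ell_k\in A\otimes\mathbb Q$ be the coefficient of $x^{p^k}$ in the logarithm.

An *$E_3$-form of $E(n)$* is an $E_3$-ring $E$ with a map of homotopy ring spectra $BP\to E$ that induces an isomorphism

$$\mathbb Z_{(p)}[v_1,\dots,v_n][w^{-1}]\ \cong\ R:=\pi_*E$$

for some homogeneous $w\equiv v_n \bmod (v_0,\dots,v_{n-1})$. There is no condition on the images of the $v_k$ with $k>n$.

This covers $E(n)$, defined using any system of generators, with any $E_3$-refinement of its multiplication. So it covers the hypothesis of $(*)$.

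Such forms exist for all $p$ and $n$: invert $v_n$ in the $E_3$-form of $BP\langle n\rangle$ constructed by Hahn and Wilson [HW]. At $p=3$, the form of $BP\langle2\rangle$ of Hill and Lawson [HL] gives the $E_\infty$ example cited in [AR].

Throughout, $E$ is an $E_3$-form of $E(n)$. We put $T=\mathrm{THH}(E)$ and $\overline T=\overline{\mathrm{THH}}(E)$.

### Results

Let $M\subset\Omega^1_{(R\otimes\mathbb Q)/\mathbb Q}$ be the $R$-submodule spanned by the forms $\lambda_k=d\ell_k$ for $k\ge1$. Give $\lambda_k$ degree $2p^k-1$.

**Theorem A.** *The $R$-module $M$ is flat, and $\pi_*T\cong\Lambda_RM$ as graded $R$-algebras. In particular, $\pi_*T$ and $\pi_*\overline T$ are torsion-free.*

**Theorem B.** *If $n\ge2$, no suspension of $L_1E$ is a retract of the spectrum $T$ or of $\overline T$. Hence $(*)$ fails, as does the splitting in [AR, Corollary 5.5]. The splitting in [AR, Conjecture 5.7] fails for every $n\ge2$.*

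For $S\subset\{1,\dots,n\}$ put $\lambda_S=\prod_{k\in S}\lambda_k$, and set $\max\emptyset=0$.

**Theorem C (the corrected theorem).**

1. *For $0\le h\le n$, we have $K(h)_*T\cong K(h)_*E\otimes\Lambda(\lambda_1,\dots,\lambda_{n-h})$.*

2. *There is a tower of $E$-modules $T=C_0\to C_1\to\dots\to C_{n+1}=0$, with $C_1=\overline T$, and there are cofiber sequences*
$$\bigvee_{\max S=k}\Sigma^{|\lambda_S|}L_{n-k}E\longrightarrow C_k\longrightarrow C_{k+1}\qquad(0\le k\le n).$$

3. *As an $E$-module, $T\simeq N_0\vee\dots\vee N_n$ with $\pi_*N_j=\Lambda^j_RM$. Here $N_0=E$, included by the unit, and $N_n\simeq\Sigma^{|\lambda_1\cdots\lambda_n|}L_0E$.*

4. *For $n=2$, therefore,*
$$\mathrm{THH}(E)\simeq E\vee N_1\vee\Sigma^{2p^2+2p-2}L_0E .$$
*The $E$-module $N_1$ is indecomposable and lies in a cofiber sequence*
$$\Sigma^{2p-1}L_1E\longrightarrow N_1\longrightarrow\Sigma^{2p^2-1}L_0E .$$

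The layers in C(2) are exactly the summands conjectured in [AR]. For $n=1$, C(3) is the McClure–Staffeldt splitting.

The new results are Theorems A and B, the tower at all heights, the splitting C(3), and the indecomposability in C(4). In particular the unit always splits, which is an extra hypothesis in [AR, Corollary 5.5]. The prime $2$ is allowed throughout.

### Method and credit

The argument of [AR] uses an étaleness analysis of formal group sums and a Bökstedt spectral sequence for each $K(h)$. It then lifts homology classes to homotopy by comparison with $\mathrm{THH}(BP)$. We compute homotopy groups directly and need none of these steps.

The spectral sequence we use, and formula (2) below, appear in Rognes's treatment of $BP$ [Ro]. Lemma 1 is a linearized counterpart of the étaleness result [AR, Proposition 3.3], whose proof is credited there to a suggestion of Goerss. For the general relation between THH and the moduli of formal groups, compare [D, §4]. No result of [AR] is used in our proofs.

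## 2. Standard facts used

**(F1) Formulas for $BP$** [R1, Appendix A2]. We have $BP_*BP=A[t_1,t_2,\dots]$. With $\ell_0=t_0=1$,

$$p\ell_k=\sum_{0\le i<k}\ell_i\,v_{k-i}^{p^i},\qquad \eta_R(\ell_k)=\sum_{0\le i\le k}\ell_i\,t_{k-i}^{p^i}. \tag{1}$$

By induction, $p^k\ell_k\in A$. Also $\eta_R(v_k)\equiv v_k \bmod (v_0,\dots,v_{k-1})$.

**(F2) Landweber exactness** [L]. The ring $R$ satisfies Landweber's criterion, so $E_*X\cong R\otimes_ABP_*X$. Consequently
$$\Gamma:=E_*E\cong R\otimes_AA[t_1,t_2,\dots]\otimes_AR,$$
and $\Gamma$ is flat over $R$ on either side.

For $0\le h\le n$, put
$$R_h=v_h^{-1}R/(v_0,\dots,v_{h-1}).$$
Thus $R_0=R\otimes\mathbb Q$; the subscript is a height, not a degree. By (F1), the $R$-module $K(h)_*E\cong K(h)_*\otimes_ABP_*BP\otimes_AR$ is an $R_h$-module.

**(F3) Chromatic localization.** The functor $L_h$ is smashing [R2, Theorem 7.5.6], so it preserves $E$-modules. The spectrum $E$ has the Bousfield class of $K(0)\vee\dots\vee K(n)$ [H, Corollary 1.12], so $E$-modules are $L_n$-local. If $K(h)_*X=0$, the chromatic fracture square gives $L_hX\simeq L_{h-1}X$. Here $L_{-1}=0$.

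## 3. The algebra

For $a\in A$, let $da\in\bigoplus_{k\ge1}A\lambda_k$ be the part of $\eta_R(a)$ that is linear in the $t_k$, with $t_k$ renamed $\lambda_k$. For now the $\lambda_k$ are formal symbols.

Since $\eta_R(a)$ has constant term $a$, the map $d$ is a derivation. Rationally, the second formula in (1) gives $d\ell_k=\lambda_k$. Differentiating the first formula gives

$$dv_k=p\lambda_k-\sum_{0<i<k}\Big(v_{k-i}^{p^i}\,\lambda_i+(p^i\ell_i)\,v_{k-i}^{p^i-1}\,dv_{k-i}\Big). \tag{2}$$

All coefficients in (2) lie in $A$.

**Lemma 1.** *After base change to $R_h$, we have $dv_k=0$ for $1\le k\le h$. For $j\ge1$,*
$$dv_{h+j}=(\text{unit})\cdot\lambda_j+(\text{a combination of }\lambda_1,\dots,\lambda_{j-1}).$$

*Proof.* Use (2) and induction. If $h=0$, the leading term is $p\lambda_j$.

If $h>0$, then $p\lambda_k$ vanishes, and so does every summand with $k-i<h$. For $k\le h$ nothing remains. For $k=h+j$ only the summands with $i\le j$ remain. By induction their factors $dv_{k-i}$ involve only $\lambda_1,\dots,\lambda_{j-1}$. So the leading term is $-v_h^{p^j}\lambda_j$. ∎

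Regard $R$ as a subring of $A[w^{-1}]=R[v_{n+1},v_{n+2},\dots]$. For $k>n$, let $f_k\in R$ be the image of $v_k$ in $\pi_*E$, and put $u_k=v_k-f_k$. The $u_k$ generate the kernel of $A[w^{-1}]\to R$. By (F2), $\Gamma=\operatorname{colim}_{m\ge n}\Gamma_m$, where

$$\Gamma_m=R[t_1,\dots,t_m][\eta_R(w)^{-1}]\big/(\eta_Ru_{n+1},\dots,\eta_Ru_m).$$

The multiplication $\Gamma\to R$ sends each $t_k$ to $0$. The relation $\eta_Ru_k$ has constant term $0$ and linear part $du_k$.

The element $df_k$ is a combination of $dv_1,\dots,dv_n$. Over $R_h$ these involve only $\lambda_1,\dots,\lambda_{n-h}$. So Lemma 1 gives, over $R_h$,

$$du_k=(\text{unit})\cdot\lambda_{k-h}+(\text{a combination of earlier }\lambda_i)\qquad(k>n). \tag{3}$$

Every residue field of $R$ is an $R_h$-algebra for some $h\le n$, because $(v_0,\dots,v_n)$ contains the unit $w$. Hence **the $du_k$ are linearly independent over every residue field of $R$**. This lets us apply the following standard form of the Jacobian criterion.

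**Lemma 2.** *Let $R$ be a noetherian ring. Let $P$ be obtained from $R[t_1,\dots,t_m]$ by inverting a polynomial with unit constant term. Suppose the linear parts of $g_1,\dots,g_r\in(t_1,\dots,t_m)P$ are linearly independent over every residue field of $R$. Put $C=P/(g_1,\dots,g_r)$ and $I=(t_1,\dots,t_m)C$. Then $I/I^2$ is projective of rank $m-r$, and the natural algebra map*
$$\Lambda_R(I/I^2)\to\operatorname{Tor}^C_*(R,R)$$
*is an isomorphism.*

*Proof.* Both claims can be checked after localizing $R$ at a prime and $P$ at its preimage. After a linear change of variables, we then have $g_i\equiv t_i \bmod (t_1,\dots,t_m)^2$ for $i\le r$.

By Nakayama's lemma, $g_1,\dots,g_r,t_{r+1},\dots,t_m$ generate $(t_1,\dots,t_m)$. In a noetherian local ring, any $m$ generators of an ideal generated by a regular sequence of length $m$ form a regular sequence. So $I$ is generated by the $C$-regular sequence $t_{r+1},\dots,t_m$. Its Koszul complex gives both claims. ∎

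**Proposition 3.** *There is an algebra isomorphism $\operatorname{Tor}^\Gamma_*(R,R)\cong\Lambda_RM$, with $\lambda_k$ in bidegree $(1,2p^k-2)$. The module $M$ is a sequential colimit of finitely generated projective graded modules of rank $n$. For $0\le h\le n$, the module $R_h\otimes_RM$ is free on $\lambda_1,\dots,\lambda_{n-h}$.*

*Proof.* By Lemma 2, $\operatorname{Tor}^{\Gamma_m}_*(R,R)\cong\Lambda_RM_m$, where
$$M_m=R\{\lambda_1,\dots,\lambda_m\}/(du_{n+1},\dots,du_m)$$
is projective of rank $n$. Tor and exterior powers commute with filtered colimits. Hence $\operatorname{Tor}^\Gamma_*(R,R)\cong\Lambda_RM_\infty$, where
$$M_\infty=\operatorname{colim}M_m=R\{\lambda_1,\lambda_2,\dots\}/(du_k:k>n).$$
By (3), the relations over $R_h$ eliminate exactly the $\lambda_j$ with $j>n-h$.

It remains to identify $M_\infty$ with $M$. Since $M_\infty$ is flat, it embeds in $M_\infty\otimes\mathbb Q$. Since $A\otimes\mathbb Q=\mathbb Q[\ell_1,\ell_2,\dots]$ and $d\ell_k=\lambda_k$, the derivation $d$ is rationally the universal one. The conormal sequence therefore identifies $M_\infty\otimes\mathbb Q$ with $\Omega^1_{(R\otimes\mathbb Q)/\mathbb Q}$. The image of $M_\infty$ is the span $M$ of the $d\ell_k$. ∎

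In particular, every $\Lambda^j_RM$ is flat, and it vanishes for $j>n$.

## 4. Proof of Theorem A

The spectrum $T$ is the realization of the cyclic bar construction $T_q=E^{\wedge(q+1)}$. Since $E$ is $E_3$, this is a simplicial $E_2$-ring, and $E\to T$ is a map of $E_2$-rings [BFV]. Thus $\pi_*T$ is a graded-commutative $R$-algebra.

The skeleton filtration gives a strongly convergent spectral sequence of $R$-algebras
$$E^2_{s,*}=H_s(\pi_*T_\bullet)\Longrightarrow\pi_*T,$$
with the shuffle product on $E^2$. See [AnR, §4] and [Ro].

**The $E^2$-term.** Let $B_q=E^{\wedge(q+2)}$ be the two-sided bar construction. The two outer factors make $\pi_*B_\bullet$ a simplicial commutative $\Gamma$-algebra. It resolves $R$, because the augmented bar construction has an extra degeneracy.

Since $\Gamma$ is flat over $R$, so is $E_*(E^{\wedge q})$, and
$$\pi_*B_q\cong\Gamma\otimes_RE_*(E^{\wedge q}).$$
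This is flat over $\Gamma$. The formula also shows that multiplying the outer factors induces an isomorphism $R\otimes_\Gamma\pi_*B_\bullet\cong\pi_*T_\bullet$. By Proposition 3,
$$E^2\cong\operatorname{Tor}^\Gamma_*(R,R)\cong\Lambda_RM$$
as algebras.

**Collapse.** This algebra is generated by columns $0$ and $1$, which support no differentials. So the spectral sequence collapses. Thus $\pi_*T$ has a finite filtration with $F_s/F_{s-1}\cong\Lambda^s_RM$. These quotients are flat, so $\pi_*T$ is flat and in particular torsion-free.

**Extensions.** The module $F_0=R$ lies in even degrees, and $F_1/F_0=M$ lies in odd degrees. So the odd part of $F_1$ is a copy of $M$ in $\pi_*T$. Its elements square to zero, by graded commutativity and torsion-freeness.

We obtain an algebra map $\Lambda_RM\to\pi_*T$. It is an isomorphism on associated graded modules, hence an isomorphism. It follows that $\pi_*\overline T\cong\bigoplus_{j\ge1}\Lambda^j_RM$, which is also torsion-free. ∎

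## 5. Proof of Theorem B

Let $n\ge2$. We recall the standard computation of $\pi_*L_1E$. Let $X$ be the homotopy pullback of
$$E[1/p]\longrightarrow E[1/(pv_1)]\longleftarrow E[1/v_1].$$

These three $E$-modules are $K(h)$-acyclic for $2\le h\le n$, because $p$ and $v_1$ annihilate $K(h)_*E$. By (F3) they are $L_1$-local, and hence so is $X$.

The map $E\to X$ is a $K(0)$-equivalence because $p$ acts invertibly on $K(0)_*E$. It is a $K(1)$-equivalence because $v_1$ acts invertibly on $K(1)_*E$. Thus $X=L_1E$, and the Mayer–Vietoris sequence gives

$$\pi_{\rm even}L_1E=R,\qquad \pi_{\rm odd}L_1E=\Sigma^{-1}\frac{R[1/(pv_1)]}{R[1/p]+R[1/v_1]}. \tag{4}$$

The class of $1/(pv_1)$ is killed by $p$. If it were zero, we would have $(pv_1)^{k-1}=av_1^k+bp^k$ for some $k\ge1$ and $a,b\in R$. Now $p$ and $v_1$ are non-associate primes of the factorial ring $R$. So $p^{k-1}$ would divide $a$, and $v_1^{k-1}$ would divide $b$. Cancelling would give $1\in(p,v_1)$, which is false for $n\ge2$.

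Hence $\pi_{1-2p}L_1E$ contains an element of order $p$. By Theorem A, no suspension of $L_1E$ is a retract of $T$ or $\overline T$. ∎

Concretely, the right side of $(*)$ has $p$-torsion in $\pi_0$, and the left side has none.

### The gap in the original proof

The proof of [AR, Theorem 5.4] needs a connecting map $\delta\colon Y\to\Sigma^{2p}L_1E$ to vanish, where $Y$ is rational. It shows that $\delta$ becomes null in the two corners $\Sigma^{2p}L_0E$ and $\Sigma^{2p}L_{K(1)}E$ of the fracture square. It then concludes that $\delta$ is null.

A homotopy pullback, however, gives only an exact sequence
$$[Y,\Sigma^{2p-1}L_0L_{K(1)}E]\to[Y,\Sigma^{2p}L_1E]\to[Y,\Sigma^{2p}L_0E]\oplus[Y,\Sigma^{2p}L_{K(1)}E].$$
So the argument shows only that $\delta$ comes from the first group. In fact $\delta$ is nonzero on homotopy groups. Since $\pi_*\overline T$ is torsion-free, the image of $\delta_*$ contains all the torsion in (4).

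### An independent check

One can see that the map $\bar j_1\colon\Sigma^{2p-1}L_1E\to\overline T$ of [AR] has no $E$-linear retraction without using Theorem A. That map sends $1$ to the image of $\lambda_1\in\pi_*\mathrm{THH}(BP)$.

By [Ro, Theorem 1.1], formula (2) holds in $\pi_*\mathrm{THH}(BP)$ with $d$ replaced by the derivation $\sigma$. Put $J=(p,v_1)$. Modulo $J\cdot\pi_*\mathrm{THH}(BP)$, the formula reads
$$\sigma v_1\equiv0,\qquad\sigma v_2\equiv0,\qquad\sigma v_3\equiv-v_2^p\lambda_1 .$$

Now map to $\mathrm{THH}(E(2))$, as in [AR]. There $\sigma v_3\in R\,\sigma v_1+R\,\sigma v_2$, and $v_2$ is a unit modulo $J$. Hence $\lambda_1\in J\cdot\pi_*T$. An $E$-linear retraction of $\bar j_1$ would give $1\in J\cdot\pi_*L_1E$, contradicting (4).

## 6. Proof of Theorem C

Let $X$ be an $E$-module with flat homotopy. For every spectrum $Z$, the natural map $Z_*E\otimes_R\pi_*X\to Z_*X$ is an isomorphism. Indeed, both sides are homology theories in $Z$, and they agree on the sphere. By (F2),

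$$K(h)_*X\cong K(h)_*E\otimes_{R_h}(R_h\otimes_R\pi_*X). \tag{5}$$

**Part 1.** Apply (5) to $T$, and use Theorem A and Proposition 3. By Lemma 1, the classes $dv_{h+1},\dots,dv_n$ form another basis of $R_h\otimes_RM$. This gives the form of the answer in [AR, Theorem 3.5].

**Part 2.** Put $P_{-1}=0$ and
$$P_k=\bigvee_{S\subset\{1,\dots,k\}}\Sigma^{|\lambda_S|}E\qquad(0\le k\le n).$$
The classes $\lambda_S$ define compatible $E$-module maps $P_k\to T$. Write $T/P_k$ for the cofiber, and set $C_k=L_{n-k}(T/P_{k-1})$. Then $C_0=T$ and $C_{n+1}=0$.

By Part 1, $T/P_k$ is $K(n-k)$-acyclic. So (F3) gives $L_{n-k}(T/P_k)\simeq C_{k+1}$. Applying $L_{n-k}$ to
$$P_k/P_{k-1}\to T/P_{k-1}\to T/P_k$$
gives the required cofiber sequence. For $k=0$ it reads $E\to T\to C_1$, so $C_1\simeq\overline T$.

**Part 3.** Take $N_0=E$, mapping to $T$ by the unit. For $j\geq 1$, the module $\Lambda^j_RM$ is a sequential colimit of projective modules. The telescope construction gives a projective resolution
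$$0\to Q_1\to Q_0\to\Lambda^j_RM\to0.$$

Each $Q_i$ is the homotopy of a retract $\widetilde Q_i$ of a free $E$-module. Homotopy classes of $E$-module maps out of $\widetilde Q_i$ correspond to $R$-linear maps out of $Q_i$. Let $N_j$ be the cofiber of $\widetilde Q_1\to\widetilde Q_0$, so that $\pi_*N_j=\Lambda^j_RM$.

The map $\widetilde Q_0\to T$ realizing $Q_0\to\Lambda^j_RM\subset\pi_*T$ is null on $\widetilde Q_1$. It therefore extends over $N_j$. The sum $\bigvee_jN_j\to T$ is an isomorphism on homotopy groups.

By (5) and Proposition 3, $N_n$ is $K(h)$-acyclic for $1\le h\le n$. It is therefore rational by (F3). Its homotopy is then free over $R\otimes\mathbb Q$ on $\lambda_1\cdots\lambda_n$, which identifies $N_n$.

**Part 4.** Let $n=2$. By (5), $N_1$ is $K(2)$-acyclic, hence $L_1$-local. Also by (5), $\lambda_1\colon\Sigma^{2p-1}E\to N_1$ is a $K(1)$-equivalence.

This map extends over $\Sigma^{2p-1}L_1E$. The cofiber of the extension is $L_1$-local and $K(1)$-acyclic, hence rational. Its homotopy is free over $R\otimes\mathbb Q$ on $\lambda_2$. This gives the cofiber sequence.

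To see that $N_1$ is indecomposable, it suffices to show that $M$ is. Suppose $M=M'\oplus M''$ with both summands nonzero. Each is then flat of rank one.

Let $V$ be the localization of $R$ at the prime ideal $pR$. It is a discrete valuation ring, and its residue field $\kappa$ is an $R_1$-algebra. By Proposition 3, $\kappa\otimes_RM\ne0$. We may assume $\kappa\otimes_RM'\neq0$.

The module $M'[1/p]$ is a summand of $R[1/p]^2$, so it is finitely generated. Since it is torsion-free of rank one, we may embed $M'$ in $R[1/p]$. The $V$-module $VM'\subset V[1/p]$ is not $p$-divisible, so it lies in $p^{-k}V$ for some $k$. Therefore
$$M'\subset R[1/p]\cap p^{-k}V=p^{-k}R.$$

As $R$ is noetherian, $M'$ is finitely generated. Being flat, it is projective of rank one, so $R_2\otimes_RM'\ne0$. But $R_2\otimes_RM=0$ by Proposition 3, a contradiction. ∎
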